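\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[hidelinks]{hyperref}
\setenumerate{label={\normalfont(\roman*)},itemsep=0em}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1. }}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title{Boundary layers and sharp convergence rates\\ for regularised optimal transport}
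\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider quadratic optimal transport with entropic or $L^p$ regularisation, $1<p\le2$. Assuming that the Brenier map is bi-$C^{1,\alpha}$ and has a strictly convex potential, we estimate the gradient and the Hessian of the difference between the regularised and the unregularised potential, pointwise and up to the boundary. For $p>1$ the conditional supports are shown to be comparable to balls centred on the Brenier graph and, outside a boundary layer, close to explicit ellipsoids. The densities need only be continuous and the domains may have convex corners.

This strengthens the main theorem of Cheng, Koch and Xiao \cite{CKX}. It also gives the $L^q$ rates for the entropic map conjectured by Gonz\'alez-Sanz and Nutz \cite{GN2}. An example shows that strict convexity, which is implicit in \cite{CKX}, cannot be omitted.
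\end{abstract}

\section{Introduction}
Let $\lambda,\mu$ be probability measures on $\R^d$ with supports $\bar\Omega_0,\bar\Omega_1$, and let $P=\lambda\otimes\mu$. We are concerned with the behaviour as $\e\to0$ of the minimiser $\pi_\e$ of
\begin{align}\tag{ROT}\label{ROT}
\min_{\pi\in\Pi(\lambda,\mu)}\int|x-y|^2\dd\pi+\e^2\int h_p\Big(\frac{\mathrm d\pi}{\mathrm dP}\Big)\dd P,
\end{align}
where $h_1(t)=t\log t$ and $h_p(t)=\frac{t^p-1}{p-1}$ for $p\in(1,2]$. The relevant length is $R_c:=\e^{\frac2{d(p-1)+2}}$. By duality there are convex potentials $\phi_\e,\psi_\e$ with
\begin{align}\label{eq:density}
\frac{\mathrm d\pi_\e}{\mathrm dP}(x,y)=\frac1{R_c^d}F\Big(\frac{2\ip xy-\phi_\e(x)-\psi_\e(y)}{R_c^2}\Big),\qquad
F(t):=\begin{cases}\big(\frac{p-1}p\,t_+\big)^{\frac1{p-1}}&\text{if }p>1,\\ e^t&\text{if }p=1.\end{cases}
\end{align}
For $p=1$ we have absorbed a constant into the potentials. We set $T_\e:=\frac12\nabla\phi_\e$ and write the optimal transport map from $\lambda$ to $\mu$ as $T=\frac12\nabla\phi_0$. The conditional support $\mathcal S_x$ is the closure of the set of $y\in\bar\Omega_1$ at which \eqref{eq:density} is positive.

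Cheng, Koch and Xiao \cite[Theorem 1.2]{CKX} treat $C^{0,\alpha}$ densities on $C^{1,\alpha}$ domains for which $T$ is bi-$C^{1,\alpha}$. They bound $\nabla^2\phi_\e$ from above and below and, for $p>1$, compare $\mathcal S_x$ with balls of radius $R_c$ around $T_\e(x)$. Their theorem does not say how far $T_\e$ is from $T$, or $\nabla^2\phi_\e$ from $\nabla^2\phi_0$. We answer these questions in the following setting. Call a bounded, connected Lipschitz domain $\Omega$ \emph{asymptotically convex} if
\[
\dist\big(\tfrac{x+x'}2,\Omega\big)=o(|x-x'|)\quad\text{as }|x-x'|\to0,\text{ uniformly in }x,x'\in\Omega.
\]
Bounded $C^1$ domains and bounded convex domains have this property.

\begin{assumption}\label{ass:main}
The domains $\Omega_0,\Omega_1$ are asymptotically convex. The densities $\lambda,\mu$ are positive and continuous on $\bar\Omega_0,\bar\Omega_1$, with concave modulus of continuity $\omega$. The map $T\colon\bar\Omega_0\to\bar\Omega_1$ is bi-$C^{1,\alpha}$ for some $\alpha\in(0,1]$, and $\phi_0$ is strictly convex in the sense that
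\begin{align}\label{eq:strict}
\phi_0(x)>\phi_0(x')+\ip{\nabla\phi_0(x')}{x-x'}\qquad\text{for all }x\ne x'\text{ in }\bar\Omega_0.
\end{align}
\end{assumption}

Define $\sigma(x)$ by $\sqrt{\lambda(x)\mu(T(x))}\int_{\R^d}F(\sigma(x)-|z|^2)\dd z=1$, and put
\[
E(x,t):=\big\{y\in\bar\Omega_1\colon\ip{\nabla T(x)^{-1}(y-T(x))}{y-T(x)}\le tR_c^2\big\}.
\]

\begin{theorem}\label{thm:main}
Let $p\in[1,2]$, let Assumption \ref{ass:main} hold and let $\beta\in(0,\alpha)$. There are $C,\e_1>0$ such that the following is true for $\e\le\e_1$, with
\[
\mathcal W(x):=R_c^\beta+\omega(R_c)+\exp\Big(-\frac{\dist(x,\partial\Omega_0)}{CR_c}\Big).
\]
\begin{enumerate}
\item We have $\phi_\e\in W^{2,\infty}(\Omega_0)$, and $\phi_\e\in C^2(\bar\Omega_0)$ if $p<2$. Almost everywhere in $\Omega_0$,
\[
C^{-1}\mathrm{id}\le\nabla^2\phi_\e\le C\,\mathrm{id},\qquad|\nabla^2\phi_\e-\nabla^2\phi_0|\le C\mathcal W.
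\]
\item We have $\osc_{\Omega_0}(\phi_\e-\phi_0)\le CR_c^{1+\alpha}$, and
\[
|T_\e-T|\le CR_c\mathcal W\ \text{ on }\bar\Omega_0,\qquad|T_\e-T|\ge C^{-1}R_c\ \text{ on }\partial\Omega_0.
\]
\item If $p>1$, then for every $x\in\bar\Omega_0$,
\begin{gather*}
B(T_\e(x),C^{-1}R_c)\cup\big(B(T(x),C^{-1}R_c)\cap\bar\Omega_1\big)\subset\mathcal S_x\subset B(T(x),CR_c)\cap B(T_\e(x),CR_c),\\
E\big(x,\sigma(x)-C\mathcal W(x)\big)\subset\mathcal S_x\subset E\big(x,\sigma(x)+C\mathcal W(x)\big).
\end{gather*}
\item If $p=1$, then on $\bar\Omega_0\times\bar\Omega_1$,
\[
C^{-1}e^{-C|y-T(x)|^2/\e^2}\le\e^d\frac{\mathrm d\pi_\e}{\mathrm dP}(x,y)\le Ce^{-|y-T(x)|^2/(C\e^2)}.
\]
\end{enumerate}
The same statements hold with the roles of $\lambda$ and $\mu$ exchanged.
\end{theorem}

The layer of width $R_c$ at the boundary determines the global rates of convergence.

\begin{corollary}\label{cor:rates}
Suppose in addition that the densities are $C^{0,\alpha}$. Let $q\in(1/\alpha,\infty]$, or let $q=\alpha=1$. Then, as $\e\to0$,
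\[
\|T_\e-T\|_{L^q(\Omega_0)}\simeq R_c^{1+\frac1q},\qquad\|\nabla^2\phi_\e-\nabla^2\phi_0\|_{L^q(\Omega_0)}\simeq R_c^{\frac1q}.
\]
\end{corollary}

\begin{remark}
The non-strict form of \eqref{eq:strict} expresses the optimality of $T$. For a bi-$C^1$ map the strict form is automatic if one of the two domains is convex. It also holds if $\phi_0$ extends to a convex function on $\R^d$ with Lipschitz gradient. It is not listed in \cite[Theorem 1.2]{CKX}, but it enters the proof through \cite[Lemma 3.3]{CKX}, which is quoted for globally Lipschitz $T$. Proposition \ref{prop:example} shows that, for $p>1$, both that theorem and ours can fail without \eqref{eq:strict}, even for smooth data. With this hypothesis made explicit, \cite[Theorem 1.2]{CKX} is contained in Theorem \ref{thm:main}.

Assumption \ref{ass:main} holds, for some exponent, for positive H\"older densities on convex $C^{1,\alpha}$ domains \cite{CT}. It also holds for smooth positive densities on the unit cube \cite{CLW}, a case not covered by \cite{CKX,GN1,GN2}.
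\end{remark}

The interior theory behind \cite{CKX} was developed in \cite{GK,GGK}, and the sharp size of the support for $p=2$ and $\lambda=\mu$ was found in \cite{WX}. The results closest to ours are due to Gonz\'alez-Sanz and Nutz. They concern $p=2$ and $C^{1,\alpha}$ densities on uniformly convex $C^{3,\alpha}$ domains, so that $\phi_0\in C^3$. In this setting \cite{GN1} proves the Hessian bounds, the uniform rate $R_c$ for $T_\e$ and the rate $R_c^2$ for $\phi_\e$. The sequel \cite{GN2} proves that $\mathcal S_x$ contains a relative ball around $T(x)$ and, in qualitative form, that the rescaled sections and the Hessians converge in the interior. It also obtains the first rate in Corollary \ref{cor:rates}, together with exact constants and an expansion of $\phi_\e$, which we do not recover. Theorem \ref{thm:main} covers all $p\in[1,2]$, requires neither third derivatives of $\phi_0$ nor convex domains, and quantifies the convergence of sections and Hessians.

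For $p=1$, a locally uniform rate is given in \cite{LR} and an $L^2$ expansion in \cite{MP}, both for marginals on all of $\R^d$. In the presence of a boundary, the rate $\|T_\e-T\|_{L^q}\simeq\e^{1+1/q}$ (in our normalisation) is conjectured in \cite[Section 1.2]{GN2}, and work on the entropic case is announced in \cite{GN1}. Under the hypotheses of these papers we may take $\alpha=1$, so Corollary \ref{cor:rates} proves the conjectured rate for all $q\in[1,\infty]$. We leave open the endpoint $\beta=\alpha$ and the range $p>2$.

The arguments of \cite{GK,GN1,CKX} begin with a nonlinear Campanato iteration for the plan, and ours does not. We pull the problem back by $T$ and split the errors of the two potentials into their half-sum $s$ and half-difference $u$. The function $u$ solves a linear nonlocal equation with a symmetric kernel. For $p=2$ this splitting and this equation appear in \cite{GN1,GN2}, where they are used once localisation and Hessian bounds are known. Our main point is that they yield an a priori estimate which closes by itself. If the increments of $u$ at scale $R_c$ are small, then $s$ is bounded and the kernel is uniformly elliptic and nearly translation invariant away from the boundary. A large-scale H\"older estimate with exponent close to one, proved by compactness in the spirit of \cite{AL,Si}, then shows that the increments are $O(R_c^\beta)$. The smallness hypothesis is removed by deforming the cost to a symmetric one, for which $u$ is constant.

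Section \ref{sec:prelim} contains notation and three auxiliary lemmas. In Section \ref{sec:ROT} we state Theorem \ref{thm:pulled}, our estimate for the pulled-back problem. It is proved in Sections \ref{sec:small} and \ref{sec:large}, which deal with small and large scales respectively. In Section \ref{sec:proof} we deduce the results above and construct the example.

\section{Preliminaries}\label{sec:prelim}
\subsection{General notation}
Positive constants $c,C$ may change from line to line and never depend on $\e$ or on the points considered. We write $X\lesssim Y$ for $X\le CY$, $X=O(Y)$ for $|X|\lesssim Y$, and $X\simeq Y$ for $X\lesssim Y\lesssim X$. We set $B_L=B(0,L)$ and $\Omega(x,r)=\Omega\cap B(x,r)$, and $(u)_{x,r}$ is the mean of $u$ over $\Omega(x,r)$. The function $F$ is convex, nondecreasing, and strictly increasing where positive. For $p=2$ we put $F'(0)=0$.

We use the following properties of a bounded connected Lipschitz domain $\Omega$ without comment. Every point of $\bar\Omega$ is the vertex of an open cone in $\Omega$ of fixed aperture and height, so $|\Omega(x,r)|\simeq\min(r,1)^d$. Any $x,x'\in\bar\Omega$ are joined through $\Omega$ by a path of length $\lesssim|x-x'|$. Moreover, $\mathcal H^{d-1}(\partial\Omega\cap B(x,r))\lesssim r^{d-1}$, and the inner $r$-neighbourhood of $\partial\Omega$ has volume $\simeq\min(r,1)$.

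\subsection{Two geometric lemmas}
\begin{lemma}\label{lem:blowup}
Let $\Omega$ be asymptotically convex, $x_k\in\bar\Omega$, $r_k\to0$ and $K_k=(\Omega-x_k)/r_k$. Along a subsequence, $K_k$ converges to an open convex set $K$ with $0\in\bar K$, in the following sense. Either $K=\R^d$ and each ball lies in $K_k$ for large $k$, or, in suitable orthonormal coordinates $y=(y_1,y^\perp)$, there are equi-Lipschitz functions $g_k\to g$, converging locally uniformly, such that $K=\{y_1>g(y^\perp)\}$ and on each ball $K_k$ agrees with $\{y_1>g_k(y^\perp)\}$ for large $k$.
\end{lemma}
\begin{proof}
The first case occurs if $\dist(x_k,\partial\Omega)/r_k$ is unbounded. Otherwise we may assume that $x_k$ converges to a boundary point. We then rescale a Lipschitz chart at that point and apply the Arzel\`a--Ascoli theorem. By asymptotic convexity $\bar K$ is midpoint convex, and hence convex.
\end{proof}

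\begin{lemma}\label{lem:shell}
Let $Z\colon\R^d\to\R$ be concave and let $U$ be a bounded convex set containing a point $y_0$ with $Z(y_0)\ge2c_1>0$. Then $|U\cap\{t<Z<t'\}|\le dc_1^{-1}|U|(t'-t)$ whenever $t<t'\le c_1$.
\end{lemma}
\begin{proof}
Let $\rho(e)$ be the length of the part in $U$ of the ray from $y_0$ in direction $e$. By concavity, $Z$ has slope at most $-c_1/\rho(e)$ at those points of this segment where $Z\le c_1$. The segment therefore meets $\{t<Z<t'\}$ in a set of length at most $\rho(e)(t'-t)/c_1$. Now integrate in polar coordinates and use $\int\rho(e)^d\dd e=d|U|$.
\end{proof}

\subsection{A Liouville theorem for the Neumann problem}
The next lemma is closely related to the gradient bounds for the Neumann problem in convex domains, see \cite{BaL}. We give a direct proof with Gaussian weights, in the manner of \cite{Po}.

\begin{lemma}\label{lem:Liouville}
Let $K$ be as in Lemma \ref{lem:blowup}, let $M$ be symmetric and positive definite, and let $\theta\in(0,1)$. Suppose $v\in H^1_{loc}(\R^d)$ satisfies $\int_K\ip{M\nabla v}{\nabla\zeta}=0$ for all $\zeta\in C_c^\infty(\R^d)$, and $\int_{K\cap B_L}v^2\lesssim L^{d+2\theta}$ for $L\ge1$. Then $v$ is constant on $K$.
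\end{lemma}
\begin{proof}
The sets $K$ in question are the open convex sets which contain an infinite open cone and have $0\in\bar K$. This class is invariant under invertible linear maps, so we may take $M=\mathrm{id}$. By Caccioppoli's inequality $\int_{K\cap B_L}|\nabla v|^2$ grows at most polynomially, which justifies the integrations by parts below.

Let $\gamma_t=e^{-|y|^2/4t}$ and let $\bar v$ be $v$ minus its $\gamma_t$-weighted mean over $K$. With $\nu$ the outer normal, set
\[
H=\int_K\bar v^2\gamma_t,\qquad I=\int_K|\nabla v|^2\gamma_t,\qquad J=\int_{\partial K}\bar v^2\ip y\nu\gamma_t\ge0.
\]
The Gaussian Poincar\'e inequality on convex sets \cite{BrL} states that $H\le2tI$. Testing the equation with $\bar v\gamma_t$ gives $\int_K\bar v\ip y{\nabla v}\gamma_t=2tI$. Since $4t^2H'=\int_K\bar v^2|y|^2\gamma_t$, the divergence theorem for $\bar v^2\gamma_t\,y$ yields
\begin{align}\label{eq:freq}
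2tH'=dH+4tI-J.
\end{align}
In particular $H+tH'\lesssim tI$.

We claim that $J=o(tI)$ as $t\to\infty$. We may assume $K\ne\R^d$. As $g$ is convex and Lipschitz, $g(L\,\cdot)/L$ converges locally uniformly as $L\to\infty$. Hence on $\partial K$,
\[
\ip y\nu\le\ip{y^\perp}{\nabla g(y^\perp)}-g(y^\perp)\le g(2y^\perp)-2g(y^\perp)\le o(1)\sqrt{t+|y|^2},
\]
where $o(1)\to0$ as $t\to\infty$, uniformly in $y$. Since $-\nu_1\ge c$, the divergence theorem for $\bar v^2\sqrt{t+|y|^2}\,\gamma_t\,e_1$ gives
\[
\int_{\partial K}\bar v^2\sqrt{t+|y|^2}\,\gamma_t\lesssim\int_K\Big(\bar v^2+\bar v^2\frac{|y|^2}t+t|\nabla v|^2\Big)\gamma_t\lesssim tI.
\]
This proves the claim. Now \eqref{eq:freq} implies $2tH'\ge(d+2-o(1))H$. If $v$ were not constant, we would get $H(t)\ge t^{\frac d2+1-o(1)}$, whereas the growth assumption gives $H(t)\lesssim t^{\frac d2+\theta}$.
\end{proof}

\section{Regularised optimal transport}\label{sec:ROT}
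From now on we write $R$ for $R_c$.

\subsection{The potentials}
We recall that \eqref{ROT} has a unique minimiser, that it is given by \eqref{eq:density} with continuous potentials, and that the right-hand side of \eqref{eq:density} has $\mu$-integral one for every $x\in\bar\Omega_0$ and $\lambda$-integral one for every $y\in\bar\Omega_1$; see \cite[Proposition 3.1]{CKX}. As there, we extend the potentials to $\R^d$ by imposing these identities for all $x$ and all $y$. The epigraph of $\phi_\e$ is then a sublevel set of the convex function
\[
(x,t)\mapsto\int F\big(R^{-2}(2\ip xy-t-\psi_\e(y))\big)\dd\mu(y),
\]
so $\phi_\e$ is convex, and so is $\psi_\e$. The displayed function is $C^1$ near the graph of $\phi_\e$. For $p=2$ this holds because a concave function which is positive somewhere has a Lebesgue-null zero set. By the implicit function theorem $\phi_\e\in C^1(\R^d)$ and
\begin{align}\label{eq:bary}
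T_\e(x)=\frac{\int yF'(Z)\dd\mu}{\int F'(Z)\dd\mu},\qquad\text{where }Z(y):=\frac{2\ip xy-\phi_\e(x)-\psi_\e(y)}{R^2}.
\end{align}
The analogous formula holds for $S_\e:=\frac12\nabla\psi_\e$.

\subsection{Pulling back by the transport map}\label{sec:pull}
Let $\psi_0(T(x)):=2\ip x{T(x)}-\phi_0(x)$. On $\bar\Omega=\bar\Omega_0$ define
\begin{gather}
a=R^{-2}(\phi_0-\phi_\e),\qquad b=R^{-2}(\psi_0-\psi_\e)\circ T,\nonumber\\
D(x,x')=\phi_0(x)-\phi_0(x')-\ip{\nabla\phi_0(x')}{x-x'}.\label{eq:Bregman}
\end{gather}
Then $Z(T(x'))$ equals
\[
\Xi(x,x'):=a(x)+b(x')-R^{-2}D(x,x').
\]
As $T_\#\lambda=\mu$, the marginal constraints become
\begin{align}\label{eq:system}
\int_\Omega F(\Xi(x,x'))\dd\lambda(x')=R^d=\int_\Omega F(\Xi(x',x))\dd\lambda(x')\qquad\text{for all }x\in\bar\Omega.
\end{align}
We study this system for a class of costs which is stable under symmetrisation.

\begin{assumption}\label{ass:class}
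The domain $\Omega$ is asymptotically convex. The density $\lambda$ has modulus of continuity $\omega$ and $\Lambda^{-1}\le\lambda\le\Lambda$. There is a symmetric matrix field $A$ with $\Lambda^{-1}\mathrm{id}\le A\le\Lambda\,\mathrm{id}$ and $[A]_{C^{0,\alpha}}\le\Lambda$ such that both $D$ and its transpose $D^*(x,x'):=D(x',x)$ satisfy, on $\bar\Omega$,
\begin{align}
D(x,x')&\ge\Lambda^{-1}|x-x'|^2,\label{D1}\\
|D(x,x')-\ip{A(x)(x'-x)}{x'-x}|&\le\Lambda|x-x'|^{2+\alpha},\label{D2}\\
|D(\tilde x,x')-D(x,x')|&\le\Lambda|\tilde x-x|\,(|x-x'|+|\tilde x-x|).\label{D3}
\end{align}
\end{assumption}

Under Assumption \ref{ass:main}, the cost \eqref{eq:Bregman} is of this type with $A=\nabla T$. Indeed, $\nabla T$ is symmetric, nonnegative and invertible, and Taylor expansion along paths gives \eqref{D2}. This implies \eqref{D1} near the diagonal, and \eqref{eq:strict} gives it elsewhere by compactness. Finally, \eqref{D3} follows from
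\begin{align*}
D(\tilde x,x')-D(x,x')&=D(\tilde x,x)+2\ip{T(x)-T(x')}{\tilde x-x},\\
D(x',\tilde x)-D(x',x)&=D(x,\tilde x)+2\ip{T(x)-T(\tilde x)}{x'-x}.
\end{align*}

Until the end of Section \ref{sec:large} we only use Assumption \ref{ass:class}, and constants depend only on $\Omega,p,\alpha,\beta,\Lambda,\omega$. The following facts are standard.

\begin{lemma}\label{lem:exist}
For each $R>0$ the system \eqref{eq:system} has a continuous solution $(a,b)$. It is unique up to replacing it by $(a+t,b-t)$, $t\in\R$. If we normalise $b$ to vanish at a fixed point, the solution depends continuously on $D$ in the uniform norm.
\end{lemma}
\begin{proof}
Let $H'=F$ and consider $\int(a+b)\dd\lambda-R^{-d}\iint H(\Xi)\dd\lambda\dd\lambda$ on continuous pairs. Given $b$, the unique maximiser in $a$ is determined by the first equation in \eqref{eq:system}. By monotonicity of $F$ it satisfies $|a(x)-a(\tilde x)|\le R^{-2}\sup|D(x,\cdot)-D(\tilde x,\cdot)|$. The same holds with $a$ and $b$ exchanged. There is thus a maximising sequence which is equi-Lipschitz and, after normalisation, bounded. A limit point solves \eqref{eq:system}.

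For two solutions, \eqref{eq:system} gives $\iint(F(\Xi)-F(\tilde\Xi))(\Xi-\tilde\Xi)\dd\lambda\dd\lambda=0$. Hence $\Xi=\tilde\Xi$ on the relatively open set $\{F(\Xi)>0\}$, which projects onto $\bar\Omega$ in both variables. So $a-\tilde a$ and $b-\tilde b$ are locally constant, and therefore are opposite constants. Continuous dependence follows from uniqueness and the same compactness.
\end{proof}

Given a solution, and points $x,x'\in\bar\Omega$, we always write
\[
s=\frac{a+b}2,\qquad u=\frac{a-b}2,\qquad z=\frac{x'-x}R,\qquad\delta(x)=\dist(x,\partial\Omega).
\]
The asymmetry of the cost is measured by
\[
\Gamma:=\sup_{x\ne x'}\frac{|D(x,x')-D(x',x)|}{|x-x'|^{2+\alpha}}\le2\Lambda.
\]
We compare $\Xi$ with $\Xi^0(x,z):=\sigma(x)-\ip{A(x)z}z$, where $\sigma(x)$ is fixed by
\begin{align}\label{eq:model}
\lambda(x)\int_{\R^d}F(\Xi^0(x,z))\dd z=1.
\end{align}
For $A=\nabla T$ this agrees with the definition in the introduction, since $\lambda=(\mu\circ T)\det\nabla T$. Being a smooth function of $\lambda/\sqrt{\det A}$, the function $\sigma$ is bounded and has modulus of continuity $C(\omega(r)+r^\alpha)$. If $p>1$, then $\sigma\ge c$.

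\begin{theorem}\label{thm:pulled}
Let Assumption \ref{ass:class} hold and let $\beta\in(0,\alpha)$. There is $R_0>0$ such that for $R\le R_0$ the solution of \eqref{eq:system} has the following properties.
\begin{enumerate}
\item $-C-C|z|^2\le\Xi(x,x')\le C-c|z|^2$. If $p>1$, then $\Xi(x,x')\ge c$ for $|z|\le c$.
\item $\osc_\Omega u\lesssim\Gamma R^{\alpha-1}$.
\item There is a function $W$ on $\bar\Omega$ with $W(x')\le e^{|z|}W(x)$ and
\begin{gather*}
R^\alpha+\omega(R)+e^{-\delta/R}\le W\lesssim R^\beta+\omega(R)+e^{-c\delta/R},\qquad\int_\Omega W\lesssim R^\alpha+\omega(R),
\end{gather*}
such that
\begin{align}\label{eq:profile}
|\Xi(x,x')-\Xi^0(x,z)|+|\Xi(x',x)-\Xi^0(x,z)|\lesssim W(x)e^{C|z|}.
\end{align}
\end{enumerate}
\end{theorem}

\section{Small-scale estimates}\label{sec:small}
The estimates of this section are conditional on the smallness of
\[
[u]_R:=\sup\{|u(x)-u(x')|\colon x,x'\in\bar\Omega,\ |x-x'|\le R\}.
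\]

\subsection{Boundedness and positivity}
\begin{lemma}\label{lem:bounds}
There is $\eta_0\in(0,1)$ such that Theorem \ref{thm:pulled}(i) holds whenever $R+[u]_R\le\eta_0$.
\end{lemma}
\begin{proof}
\step1 Boundedness of $s$. Assume $R,[u]_R\le1$. Chaining along a path gives
\begin{align}\label{eq:chain}
|u(x)-u(x')|\lesssim[u]_R(1+|z|).
\end{align}
Since $a(x)+b(x')=s(x)+s(x')+u(x)-u(x')$, we deduce from \eqref{D1} and \eqref{D2} that
\begin{align}\label{eq:Xis}
-C-C|z|^2\le\Xi(x,x')-s(x)-s(x')\le C-c|z|^2.
\end{align}
Let $M=\max s_+$ and let $\nu_x$ be the probability measure proportional to $F'(\Xi(x,\cdot))\lambda$. Then $\int|z|\dd\nu_x\lesssim\sqrt{1+M}$. For $p>1$ this holds because \eqref{eq:Xis} bounds the support of $\nu_x$. For $p=1$ we have $\nu_x=R^{-d}e^{\Xi}\lambda\le CR^{-d}e^{2M-c|z|^2}\lambda$, so the region $|z|\ge C\sqrt{1+M}$ contributes $O(1)$.

Subtracting the first equation of \eqref{eq:system} at $x$ from the same equation at $\tilde x$ and using the convexity of $F$, we find
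\begin{align}\label{eq:convex}
a(\tilde x)-a(x)\le R^{-2}\int\big(D(\tilde x,x')-D(x,x')\big)\dd\nu_x(x').
\end{align}
By \eqref{D3}, and the same argument for $b$,
\begin{align}\label{eq:Lip}
|a(\tilde x)-a(x)|+|b(\tilde x)-b(x)|\lesssim\sqrt{1+M}\,\frac{|\tilde x-x|}R\qquad\text{if }|\tilde x-x|\le R.
\end{align}
If $s(x)=M$, it follows that $\Xi(x,\cdot)\ge2M-C\sqrt{1+M}$ on $\Omega(x,R)$. Then \eqref{eq:system} gives $F(2M-C\sqrt{1+M})\lesssim1$, so $M\lesssim1$. At an arbitrary $x$, \eqref{eq:system} and \eqref{eq:Xis} now give $1\lesssim\int F(s(x)+C-c|z|^2)\dd z$, so $s\ge-C$. This proves the two-sided bound on $\Xi$.

\step2 Positivity for $p>1$. We use the minimum argument that was applied to self-transport with $p=2$ in \cite{GN2}. By \eqref{eq:Lip}, $\Xi(x,x')\ge2s(x)-C|z|$ for $|z|\le1$, so it suffices to show $\min s\ge c$.

Suppose this fails. Then there are data satisfying Assumption \ref{ass:class} and solutions with $R_k+[u_k]_{R_k}\to0$ and $\min s_k=s_k(x_k)\le1/k$. Along a subsequence, $(\Omega-x_k)/R_k\to K$ as in Lemma \ref{lem:blowup}, $A_k(x_k)\to A_\infty$ and $\lambda_k(x_k)\to\lambda_\infty$. By Step 1, Lipschitz extensions of $s_k(x_k+R_k\,\cdot)$ converge locally uniformly to some $s_\infty$ with $\min_{\bar K}s_\infty=s_\infty(0)\le0$. By \eqref{eq:chain}, \eqref{D2} and dominated convergence,
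\[
\lambda_\infty\int_KF\big(s_\infty(y)+s_\infty(y')-\ip{A_\infty(y-y')}{y-y'}\big)\dd y'=1\qquad\text{for }y\in\bar K.
\]
The argument for \eqref{eq:convex} applies to this equation and gives
\[
0\le s_\infty(y)-s_\infty(0)\le\ip{A_\infty y}y-2\ip{A_\infty y}{\bar y}\qquad\text{for }y\in\bar K,
\]
where $\bar y$ is the barycentre of a probability measure on $K$. Since $K$ is convex we may take $y=\bar y$, which forces $\bar y=0$. But then $s_\infty(0)+s_\infty(y')-\ip{A_\infty y'}{y'}\le2s_\infty(0)\le0$ on $K$. This contradicts the equation at $y=0$.
\end{proof}

For the rest of this section assume $R+[u]_R\le\eta_0$. By Lemma \ref{lem:bounds} there is $c_0\in(0,1)$ such that every convex combination $\Theta$ of $\Xi(x,x')$, $\Xi(x',x)$ and $\Xi^0(x,z)$ satisfies
\begin{align}\label{eq:kernel}
\mathbf 1_{\{|z|\le c_0\}}\lesssim F'(\Theta)\lesssim e^{-c|z|^2}.
\end{align}

\subsection{The equation for the half-difference}
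As in \cite{GN1,GN2}, we subtract the two equations in \eqref{eq:system}. This gives
\begin{align}\label{eq:u}
\int_\Omega w(x,x')\big(u(x)-u(x')-j(x,x')\big)\dd x'=0\qquad\text{for all }x\in\bar\Omega,
\end{align}
where
\[
w(x,x')=\frac{\lambda(x)\lambda(x')}{R^d}\int_0^1F'\big(t\,\Xi(x,x')+(1-t)\Xi(x',x)\big)\dd t,\qquad j=\frac{D-D^*}{2R^2}.
\]
The kernel $w$ is symmetric and $R^dw$ obeys the bounds in \eqref{eq:kernel}. The function $j$ is antisymmetric, and
\[
|j|\le G(1+|z|^3),\qquad\text{where }G:=\Gamma R^\alpha.
\]
In double integrals a prime on a function will denote evaluation at the second variable. Symmetrising \eqref{eq:u}, we get for bounded $\zeta$
\begin{align}\label{eq:weak}
\iint w\,(u-u'-j)(\zeta-\zeta')=0.
\end{align}
The choice $\zeta=u$ gives
\begin{align}\label{eq:energy}
\iint w\,(u-u')^2\le\iint wj^2\lesssim G^2.
\end{align}
For $\kappa\in(0,1]$, to be fixed in Lemma \ref{lem:layer}, we measure the local size of the increments of $u$ by
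\[
\mathcal E(x)=\fint_{\Omega(x,c_0R)}|u(x)-u(x')|\dd x',\qquad m(x)=R^{-d}\int_\Omega e^{-\kappa|z|}\mathcal E(x')\dd x'.
\]
Note that $m(x')\le e^{\kappa|z|}m(x)$.

\begin{lemma}\label{lem:increments}
For all $x,x'\in\bar\Omega$ we have $|u(x)-u(x')|\lesssim(m(x)+G)e^{C|z|}$.
\end{lemma}
\begin{proof}
Let $\rho=c_0R/4$. If $|x-x'|\le2\rho$, then
\[
\fint_{\Omega(x',\rho)}|u-(u)_{x,\rho}|\lesssim\fint_{\Omega(x,\rho)}\mathcal E\lesssim m(x).
\]
By chaining, the left-hand side is $\lesssim m(x)e^{C|z|}$ for arbitrary $x,x'$. Inserting this into \eqref{eq:u} and using the bounds on $w$, we obtain
\[
|u(x)-(u)_{x,\rho}|\lesssim\int_\Omega w(x,x')\big(|u(x')-(u)_{x,\rho}|+|j|\big)\dd x'\lesssim m(x)+G.
\]
The claim follows from these two estimates and the triangle inequality.
\end{proof}

\subsection{The boundary layer}
\begin{lemma}\label{lem:layer}
For a suitable constant $\kappa\in(0,1]$, the estimate \eqref{eq:profile} holds with
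\[
W:=R^\alpha+\omega(R)+e^{-\kappa\delta/R}+m.
\]
\end{lemma}
\begin{proof}
Observe that $W(x')\le e^{\kappa|z|}W(x)$. Let $v=s-\sigma/2$. By Lemma \ref{lem:increments}, \eqref{D2} and the continuity of $\sigma$,
\begin{align}\label{eq:diff}
\Xi(x,x')-\Xi^0(x,z)=v(x)+v(x')+O\big(W(x)e^{C|z|}\big),
\end{align}
and the same is true of $\Xi(x',x)$. It therefore suffices to show $|v|\lesssim W$.

From \eqref{eq:model} we have $R^{-d}\int_\Omega F(\Xi^0)\dd\lambda(x')=1+O(\omega(R)+e^{-\delta(x)/R})$. We subtract this from the first equation in \eqref{eq:system} and use \eqref{eq:diff} and \eqref{eq:kernel}. The result is
\[
v+\mathcal Pv=f,\qquad|f|\lesssim W,
\]
where $\mathcal P$ is the Markov operator whose kernel $\mathcal P(x,\cdot)$ is proportional to $\lambda\int_0^1F'(t\,\Xi+(1-t)\Xi^0)\dd t$. The function $R^d\mathcal P(x,x')$ obeys the bounds in \eqref{eq:kernel}.

By the lower bound, both $\mathcal P(x,x')$ and $\mathcal P^2(x,x')$ are $\gtrsim R^{-d}$ when $|z|\le c_0/2$. So these two probability densities have a common part of mass at least $c_*>0$. By the upper bound, $e^{\kappa|z|}$ has integral at most $1+C\kappa$ against each of them. For small $\kappa$ it follows that
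\[
\int_\Omega|\mathcal P^2(x,x')-\mathcal P(x,x')|e^{\kappa|z|}\dd x'\le2+2C\kappa-2c_*\le2-c_*.
\]
Finally, $2v=(\mathcal P^2-\mathcal P)v+2f-\mathcal Pf$. Hence $2\|v/W\|_\infty\le(2-c_*)\|v/W\|_\infty+C$, as required.
\end{proof}

With $\kappa$ now fixed, the definition of $m$ and \eqref{eq:energy} give
\begin{align}\label{eq:m}
\sup m\lesssim\sup_x\fint_{\Omega(x,R)}\mathcal E\le[u]_R,\qquad\int_\Omega m\lesssim G.
\end{align}

\section{Large-scale regularity}\label{sec:large}
Set $\theta:=1-\alpha+\beta\in(0,1)$ and
\[
\mathcal O(x,r):=\Big(\fint_{\Omega(x,r)}|u-(u)_{x,r}|^2\Big)^{\frac12}.
\]

\begin{proposition}\label{prop:Holder}
There is a constant $N\ge2/\eta_0$ such that, if $R\le1/N$ and $[u]_R\le1/N$, then
\[
\mathcal N:=\sup_{x\in\bar\Omega,\ r\ge NR}r^{-\theta}\mathcal O(x,r)\le N\frac GR.
\]
\end{proposition}
\begin{proof}
\step1 Regularisation. We pass from nonlocal to local energies by mollifying, as in \cite{BBM}. Fix $0\le\varrho\in C_c^\infty(B_{c_0})$ with $\varrho=1$ on $B_{c_0/2}$, and let $\tilde u(x)=\int_\Omega\varrho(z)u(x')\dd x'/\int_\Omega\varrho(z)\dd x'$. This operation preserves constants, so for $x\in\Omega$
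\begin{align}\label{eq:moll}
|\tilde u(x)-u(x)|^2+R^2|\nabla\tilde u(x)|^2\lesssim\int_\Omega w(x,x')|u(x)-u(x')|^2\dd x'.
\end{align}
Together with \eqref{eq:energy} and the Poincar\'e inequality on $\Omega$, this gives
\begin{align}\label{eq:global}
\mathcal O(x,r)\lesssim\min(r,1)^{-\frac d2}\,G/R.
\end{align}

\step2 Blow-up. Suppose the statement fails for every large $N=k$. We obtain data and solutions with $R_k,[u_k]_{R_k}\le1/k$ and $\mathcal N_k>kG_k/R_k$. Choose $x_k$ and $r_k\ge kR_k$ with $\mathcal O_k(x_k,r_k)\ge\frac12\mathcal N_kr_k^\theta$. By \eqref{eq:global}, $r_k\to0$. Also $h=h_k:=R_k/r_k\to0$. Along a subsequence, $K_k=(\Omega-x_k)/r_k\to K$ as in Lemma \ref{lem:blowup}, and $A_k,\lambda_k,\sigma_k$, evaluated at $x_k$, converge to $A_\infty,\lambda_\infty,\sigma_\infty$. On $K_k$ define
\[
v_k(y)=\frac{u_k(x_k+r_ky)-(u_k)_{x_k,r_k}}{\mathcal N_kr_k^\theta}.
\]
Summing over dyadic scales in the definition of $\mathcal N_k$, we find
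\begin{align}\label{eq:growth}
\fint_{K_k\cap B_1}v_k=0,\qquad\fint_{K_k\cap B_1}v_k^2\ge\frac14,\qquad\int_{K_k\cap B_L}v_k^2\lesssim L^{d+2\theta}\quad\text{for }L\ge1.
\end{align}
Let $w_k$ and $j_k$ denote $r_k^dw$ and $j/(\mathcal N_kr_k^\theta)$ in the variables $y,y'$. Then \eqref{eq:weak} holds for $w_k,v_k,j_k$ on $K_k$. With $z=(y'-y)/h$, the kernel $h^dw_k$ obeys the bounds in \eqref{eq:kernel}, and $|j_k|\le\frac hk(1+|z|^3)$ once $r_k\le1$.

\step3 Caccioppoli inequality. Fix $L$ and a cut-off function $\chi\in C_c^\infty(\R^d)$ with $\chi=1$ on $B_L$. The Gaussian bound on $w_k$ and \eqref{eq:growth} give
\[
\iint w_k\,v_k'^2(\chi-\chi')^2\le C_Lh^2\int_{K_k}v_k^2e^{-|y|}\le C_Lh^2,\qquad\iint w_k\,j_k^2\chi^2\le C_Lh^2.
\]
We test \eqref{eq:weak} with $\chi^2v_k$ and use the identities
\begin{align*}
(v-v')(\chi^2v-\chi'^2v')&=(\chi v-\chi'v')^2-vv'(\chi-\chi')^2,\\
\chi^2v-\chi'^2v'&=\chi(\chi v-\chi'v')+\chi'v'(\chi-\chi').
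\end{align*}
Young's inequality then yields $\iint w_k(\chi v_k-\chi'v_k')^2\le C_Lh^2$. As $\chi(v-v')=(\chi v-\chi'v')-v'(\chi-\chi')$, we conclude that
\begin{align}\label{eq:Cacc}
\iint_{\{y\in B_L\}}w_k(v_k-v_k')^2\le C_Lh^2.
\end{align}
By \eqref{eq:moll}, the rescaled regularisations $\tilde v_k$ are bounded in $H^1(K_k\cap B_L)$, and $\|\tilde v_k-v_k\|_{L^2(K_k\cap B_L)}\to0$, for every $L$. If $K\neq\R^d$, we extend $\tilde v_k$ by reflection across the graph of $g_k$. Rellich's theorem gives $v\in H^1_{loc}(\R^d)$ such that, along a subsequence, $\mathbf 1_{K_k}v_k\to\mathbf 1_Kv$ in $L^2_{loc}$. In particular, $v$ satisfies \eqref{eq:growth} on $K$ and is not constant there.

\step4 The limit equation. Put
\[
J_k(y,z)=h^dw_k(y,y+hz),\qquad V_k(y,z)=\frac{v_k(y+hz)-v_k(y)}h,
\]
both understood to be zero unless $y,y+hz\in K_k$. For $y\in K$ we have $\delta(x_k+r_ky)/R_k\to\infty$, and so $W_k(x_k+r_ky)\to0$ by \eqref{eq:m}. Lemma \ref{lem:layer} now shows that almost everywhere
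\[
J_k(y,z)\to\mathbf 1_K(y)J(z),\qquad J(z):=\lambda_\infty^2F'(\sigma_\infty-\ip{A_\infty z}z).
\]
Moreover, $J_k\lesssim e^{-c|z|^2}$.

On compact subsets of $K\times\R^d$ the functions $V_k$ are bounded in $L^2$. This follows from \eqref{eq:Cacc} on dividing $z$ into a fixed number of equal steps of length at most $c_0$. Moving the difference quotient onto a test function identifies their weak limit as $\ip z{\nabla v(y)}$. Since $\sqrt{J_k}V_k$ is bounded in $L^2(B_L\times\R^d)$ by \eqref{eq:Cacc}, and $|\partial K|=0$, it converges weakly in that space to $\mathbf 1_K\sqrt J\ip z{\nabla v}$.

Let $\zeta\in C_c^\infty(B_{L-1})$. By dominated convergence, $\sqrt{J_k}\,(\zeta(y+hz)-\zeta(y))/h$ converges strongly in the same space to $\mathbf 1_K\sqrt J\ip z{\nabla\zeta}$. Now divide \eqref{eq:weak} by $h^2$. The term containing $j_k$ is $O(1/k)$. Pairs with $y\notin B_L$ contribute only if $y'\in B_{L-1}$, so that $|z|\ge1/h$, and their contribution tends to zero by \eqref{eq:Cacc} and the Gaussian bound. Therefore
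\[
\int_K\ip{M\nabla v}{\nabla\zeta}=0,\qquad M:=\int_{\R^d}z\otimes z\,J(z)\dd z>0.
\]
By Lemma \ref{lem:Liouville}, $v$ is constant on $K$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pulled}]
Assume first that $R,[u]_R\le1/N$. Since $N\ge2$ is now fixed, we have $\fint_{\Omega(x,R)}\mathcal E\lesssim\mathcal O(x,NR)$. Proposition \ref{prop:Holder}, \eqref{eq:m} and Lemma \ref{lem:increments} thus give
\begin{align}\label{eq:improved}
\sup m+[u]_R\lesssim GR^{\theta-1}=\Gamma R^\beta.
\end{align}
Choose $R_0\le1/N$ so small that \eqref{eq:improved} implies $[u]_R\le1/(2N)$ for $R\le R_0$.

For $t\in[0,1]$, the costs $D_t=\frac{1+t}2D+\frac{1-t}2D^*$ satisfy Assumption \ref{ass:class} with the same $A$ and $\Lambda$. Fix $R\le R_0$ and let $(a_t,b_t)$ be the corresponding solutions. By Lemma \ref{lem:exist}, $t\mapsto[u_t]_R$ is continuous. As $D_0$ is symmetric, $(b_0,a_0)$ is also a solution for $D_0$, and uniqueness gives $[u_0]_R=0$. We have just shown that $[u_t]_R$ takes no value in $(\frac1{2N},\frac1N]$. Hence $[u_1]_R\le1/(2N)$, and all the conditional estimates apply to $D=D_1$.

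Part (i) is now Lemma \ref{lem:bounds}. Part (iii) follows from Lemma \ref{lem:layer}, \eqref{eq:m} and \eqref{eq:improved}. For (ii), we have $|u(x)-(u)_{x,NR}|\lesssim[u]_R\lesssim\Gamma R^\beta$, while summing over dyadic scales gives $|(u)_{x,NR}-\fint_\Omega u|\lesssim\mathcal N\lesssim\Gamma R^{\alpha-1}$.
\end{proof}

\section{Global regularity, sparsity and convergence rates}\label{sec:proof}
\subsection{Proof of the main results}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\nabla\psi_0=2T^{-1}$ and $D(x,x')=\phi_0(x)+\psi_0(T(x'))-2\ip x{T(x')}$, Assumption \ref{ass:main} is symmetric in $\lambda$ and $\mu$. So it is enough to prove (i)--(iv).

We apply Theorem \ref{thm:pulled} to the cost \eqref{eq:Bregman}, and prove the estimates with its weight $W$ in place of $\mathcal W$. Note that $W\lesssim\mathcal W\lesssim1$. Fix $x\in\bar\Omega_0$, let $Z$ be the concave function in \eqref{eq:bary}, and let $A=\nabla T(x)$. We write points of $\bar\Omega_1$ as $y=T(x')$, so that
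\begin{align}\label{eq:yz}
Z(y)=\Xi(x,x'),\qquad|y-T(x)|\simeq R|z|,\qquad\frac{y-T(x)}R=Az+O(R^\alpha|z|^{1+\alpha}).
\end{align}
By \eqref{eq:kernel}, $\int F'(Z)\dd\mu\simeq R^d$.

\step1 Direct consequences. Theorem \ref{thm:pulled}(i) gives (iv), as well as the inclusions in (iii) for balls centred at $T(x)$. The inclusions for $E(x,\cdot)$ follow from \eqref{eq:profile} and \eqref{eq:yz}, because only bounded $z$ are involved. Finally $\phi_0-\phi_\e=R^2(s+u)$ and $|s|\lesssim1$, so Theorem \ref{thm:pulled}(ii) gives $\osc(\phi_\e-\phi_0)\lesssim R^{1+\alpha}$.

\step2 The gradient. We claim that
\begin{align}\label{eq:L1}
R^{-d}\int_{\Omega_0}|F'(\Xi(x,x'))-F'(\Xi^0(x,z))|\,|z|\dd x'\lesssim W(x).
\end{align}
For $p=1$ this follows from \eqref{eq:profile}, \eqref{eq:kernel} and the mean value theorem. For $p>1$ the integrand vanishes unless $|z|\le C$, and there $|\Xi-\Xi^0|\le\tau:=CW(x)$. If $\tau>\sigma(x)/2$, then \eqref{eq:L1} is trivial. Otherwise, as $F'$ is monotone, the left-hand side is $\lesssim\Phi(\sigma(x)+\tau)-\Phi(\sigma(x)-\tau)\lesssim\tau$. Here $\Phi(t)=\int_{\R^d}F'(t-|z|^2)\dd z$, which is a multiple of a power of $t$ for $t>0$.

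In \eqref{eq:bary} we now use \eqref{eq:yz} and \eqref{eq:L1}, freeze $\lambda$ at $x$ and extend the integral to $\R^d$. Since $\Xi^0$ is even in $z$, this gives
\[
R^{-d}\int\frac{y-T(x)}RF'(Z)\dd\mu=\lambda(x)\int_{\R^d}Az\,F'(\Xi^0(x,z))\dd z+O(W(x))=O(W(x)).
\]
The same computation with $\Xi(x',x)$ applies to $S_\e$. Thus, for every $x\in\bar\Omega_0$,
\begin{align}\label{eq:grad}
|T_\e(x)-T(x)|+|S_\e(T(x))-x|\lesssim RW(x).
\end{align}
As $R^2\nabla Z(y)=2(x-S_\e(y))$, applying \eqref{eq:grad} at $x'$ shows that on $\bar\Omega_1$
\begin{align}\label{eq:gradZ}
R\nabla Z(y)=-2z+O\big(W(x)e^{|z|}\big).
\end{align}

\step3 The ball around $T_\e(x)$. We show that for small $\e$
\begin{align}\label{eq:inside}
B(T_\e(x),cR)\subset\Omega_1\qquad\text{for all }x\in\bar\Omega_0.
\end{align}
Otherwise there are $\e_k\to0$ and $x_k$ with $\dist(T_{\e_k}(x_k),\R^d\setminus\Omega_1)=o(R_k)$. We may assume that $K_k=(\Omega_1-T(x_k))/R_k\to K$ as in Lemma \ref{lem:blowup}. By \eqref{eq:bary}, $(T_{\e_k}(x_k)-T(x_k))/R_k$ is the barycentre of a probability density on $K_k$ which is bounded by a fixed Gaussian. Along a subsequence these points converge to the barycentre of a probability density on $K$. Such a barycentre lies in the open convex set $K$, so a fixed ball around it lies in $K_k$ for large $k$. This contradiction proves \eqref{eq:inside}.

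As $T(\partial\Omega_0)=\partial\Omega_1$, \eqref{eq:inside} implies the lower bound in (ii), as was observed in \cite{GN1}. This completes the proof of (ii). If $p>1$, then $tF'(t)=F(t)/(p-1)$, and Jensen's inequality gives, as in \cite{GGK},
\begin{align}\label{eq:Jensen}
Z(T_\e(x))\ge\frac{\int ZF'(Z)\dd\mu}{\int F'(Z)\dd\mu}\ge2c_1
\end{align}
for a constant $c_1>0$. By \eqref{eq:gradZ} and \eqref{eq:inside}, $Z>0$ on $B(T_\e(x),cR)$ after decreasing $c$. Together with Step 1 and \eqref{eq:grad}, this proves (iii).

\step4 Two-sided Hessian bounds. We use a regularised form of the Hessian formula from \cite{GGK}. For $p=1$ let $F_n=F$. For $p>1$ let $F_n$ be the convolution of $F$ with a smooth probability density on $[0,1/n]$. Then $F_n$ is smooth and convex, and $F(t-1/n)\le F_n(t)\le F(t)$. Keeping $\e$ and $\psi_\e$ fixed, define $\phi^n$ by the marginal identity for $\phi_\e$, with $F_n$ in place of $F$. Then $\phi^n$ is smooth and convex, and $\tau_n:=(\phi_\e-\phi^n)/R^2\in[0,1/n]$. Since $\phi_\e$ is convex and $C^1$, the maps $T_n=\frac12\nabla\phi^n$ converge to $T_\e$ uniformly on $\bar\Omega_0$. Differentiating the marginal identity twice, we get
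\begin{align}\label{eq:Hess}
\nabla T_n(x)=\frac{2\int\hat y\otimes\hat y\,F_n''(Z_n)\dd\mu}{\int F_n'(Z_n)\dd\mu},\qquad Z_n=Z+\tau_n(x),\quad\hat y=\frac{y-T_n(x)}R.
\end{align}
We estimate \eqref{eq:Hess} for $n$ large, depending on $\e$ but not on $x$. The resulting bounds pass to $\nabla T_\e$ by weak-$*$ convergence. The denominator is $\simeq R^d$. For $p=1$, \eqref{eq:Hess} is twice the covariance of a probability density in $\hat y$ that is bounded by $Ce^{-c|\hat y|^2}$, so it is $\simeq\mathrm{id}$.

Let $p>1$. Choose $C_1$ such that $U=B(T_\e(x),C_1R)$ contains $\bar\Omega_1\cap\{Z\ge-1\}$. For $-1\le t<t'\le c_1$ let $\Sigma=\Omega_1\cap\{t<Z<t'\}$. By \eqref{eq:Jensen} and Lemma \ref{lem:shell}, $|\Sigma|\lesssim R^d(t'-t)$. Since $F_n''$ is uniformly bounded on $[c_1,C]$, we obtain
\begin{align}\label{eq:Fpp}
\int_{\Omega_1}F_n''(Z_n)\dd y\lesssim R^d\Big(1+\int_{-1}^{c_1}F_n''(t+\tau_n)\dd t\Big)\lesssim R^d.
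\end{align}
This is the upper bound.

For the lower bound, take a cone in $\Omega_1$ with vertex $T_\e(x)$. Along each of its rays, $Z$ falls from at least $2c_1$ to below $-1$ within distance $C_1R$, and $|\nabla Z|\lesssim1/R$ there by \eqref{eq:gradZ}. So the ray meets $\Sigma$ in a set of length $\gtrsim R(t'-t)$, at distance $\gtrsim R$ from the vertex. Hence $|\Sigma|\gtrsim R^d(t'-t)$. On the other hand, let $e$ be a unit vector and apply Lemma \ref{lem:shell} to the slab $U\cap\{|\ip e{y-T_\e(x)}|\le\eta R\}$. The part of $\Sigma$ in this slab has measure $\lesssim\eta R^d(t'-t)$. For a small constant $\eta$, at least half of $\Sigma$ thus lies outside the slab, and there $|\ip e{\hat y}|\ge\eta/2$. As $t,t'$ were arbitrary,
\[
\int\ip e{\hat y}^2F_n''(Z_n)\dd\mu\gtrsim R^d\int_{-1}^{c_1}F_n''(t+\tau_n)\dd t=R^dF_n'(c_1+\tau_n)\gtrsim R^d.
\]
This proves $\phi_\e\in W^{2,\infty}(\Omega_0)$ and $\nabla^2\phi_\e\simeq\mathrm{id}$.

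For $p=1$ the potential is smooth. For $1<p<2$, $F'$ is continuous and $F_n''\to F''$ locally uniformly on $(0,\infty)$. For small $t>0$, the argument for \eqref{eq:Fpp} shows that $\{Z_n\le t\}$ contributes at most $CF'(t)$ to \eqref{eq:Hess}, uniformly in $x$ and $n$, and $F'(t)\to0$ as $t\to0$. Hence $\nabla T_n$ converges uniformly on $\bar\Omega_0$, and $\phi_\e\in C^2(\bar\Omega_0)$.

\step5 Convergence of the Hessian. By \eqref{eq:yz}, \eqref{eq:grad} and \eqref{eq:gradZ}, we have on $\Omega_1$, for large $n$,
\[
2\hat y=-RA\nabla Z(y)+O\big(W(x)e^{C|z|}\big),\qquad\mu(y)=\mu(T(x))+O\big(W(x)e^{C|z|}\big).
\]
Furthermore, $\int_{\Omega_1}e^{C|z|}(F_n'+F_n'')(Z_n)\dd y\lesssim R^d$. This follows from \eqref{eq:Fpp} if $p>1$ and from \eqref{eq:kernel} if $p=1$. Integrating by parts, we find
\begin{align*}
2\int\hat y\otimes\hat y\,F_n''(Z_n)\dd\mu&=-\mu(T(x))\,A\int_{\Omega_1}R\nabla\big[F_n'(Z_n)\big]\otimes\hat y\dd y+O(R^dW(x))\\
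&=A\int F_n'(Z_n)\dd\mu+O\Big(R^dW(x)+R\int_{\partial\Omega_1}|\hat y|F_n'(Z_n)\dd\mathcal H^{d-1}\Big).
\end{align*}
On $\partial\Omega_1$ we have $|z|\ge\delta(x)/R$ and $F_n'(Z_n)\lesssim e^{-c|z|^2}$. So the boundary term is $\lesssim R^de^{-\delta(x)/R}\le R^dW(x)$. By \eqref{eq:Hess}, $|\nabla T_n(x)-\nabla T(x)|\lesssim W(x)$. Letting $n\to\infty$ completes the proof of (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
Let $f=T_\e-T$. We have shown that $R^{-1}|f|+|\nabla f|\lesssim W$, and now $\omega(R)\lesssim R^\alpha$. If $q>1/\alpha$ we choose $\beta\ge1/q$, and if $q=\alpha=1$ we use the bound on $\int W$. In both cases $\|W\|_{L^q}\lesssim R^{1/q}$, which gives the upper bounds.

The map $f$ is Lipschitz uniformly in $\e$, and $|f|\gtrsim R$ on $\partial\Omega_0$. Hence $|f|\gtrsim R$ on a layer of width $cR$, and $\|f\|_{L^q}\gtrsim R^{1+1/q}$. For $q<\infty$, the trace inequality in $W^{1,1}$, applied to $|f|^q$, gives
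\[
R^q\lesssim\|f\|_{L^q}^q+\|f\|_{L^q}^{q-1}\|\nabla f\|_{L^q}\lesssim R^{q+1}+R^{q-\frac1q}\|\nabla f\|_{L^q}.
\]
So $\|\nabla f\|_{L^q}\gtrsim R^{1/q}$. The remaining bound $\|\nabla f\|_{L^\infty}\gtrsim1$ follows from $\|\nabla f\|_{L^{2q}}^2\le\|\nabla f\|_{L^\infty}\|\nabla f\|_{L^q}$, with any finite $q>1/\alpha$.
\end{proof}

\subsection{The role of strict convexity}
\begin{proposition}\label{prop:example}
Let $p\in(1,2]$. There are smooth positive probability densities on smooth, bounded, connected planar domains such that $T\colon\bar\Omega_0\to\bar\Omega_1$ is a smooth diffeomorphism and
\[
\liminf_{\e\to0}\ \sup_{(x,y)\in\supp\pi_\e}|y-T(x)|>0.
\]
In particular, there is no $C$ such that both $|\nabla^2\phi_\e|\le C$ on $\Omega_0$ and $\mathcal S_x\subset B(T_\e(x),CR_c)$ for all $x$ hold for all small $\e$.
\end{proposition}
\begin{proof}
\step1 Construction. We bend an ellipse until its two ends almost touch. Let $\Omega=\{X\in\R^2\colon X_1^2/\pi^2+4X_2^2<1\}$. For $\eta\in(0,\frac12)$ put
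\[
\Psi(X)=(1+X_2)\big(\cos((1-\eta)X_1),\sin((1-\eta)X_1)\big),\qquad\Omega_0=\Psi(\Omega).
\]
Let $\lambda$ be the image under $\Psi$ of the uniform probability measure on $\Omega$. We write $x=\Psi(X)$ and $x'=\Psi(X')$. Constants in this proof do not depend on $\eta$.

Let $\Omega_\pm=\bar\Omega\cap\{\pm X_1\ge1\}$. Call a pair $(X,X')$ \emph{opposite} if it lies in $\Omega_+\times\Omega_-$ or $\Omega_-\times\Omega_+$. For all other pairs, $|X_1-X_1'|\le\pi+1$, and so $|x-x'|\simeq|X-X'|$. The number $t=\dist(\Psi(\Omega_+),\Psi(\Omega_-))^2$ satisfies $0<t\lesssim\eta^2$ and is attained at some $(X_+,X_-)\in\Omega_+\times\Omega_-$.

Fix a smooth function $\chi_0$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Set $\chi(x)=\chi_0(X_1)$ and $\phi_0(x)=|x|^2-t\chi(x)$. The cost \eqref{eq:Bregman} is
\[
D(x,x')=|x-x'|^2-tQ(X,X'),\qquad Q(X,X')=\chi(x)-\chi(x')-\ip{\nabla\chi(x')}{x-x'}.
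\]
The function $Q$ is smooth on $\bar\Omega\times\bar\Omega$, uniformly in $\eta$, and vanishes to second order on the diagonal. Thus $|Q|\lesssim|X-X'|^2$ and $|Q-Q^*|\lesssim|X-X'|^3$. For small $\eta$ we get $D\ge\frac12|x-x'|^2$ on pairs which are not opposite. On $\Omega_\pm\times\Omega_\mp$ we have $D=|x-x'|^2\mp t\ge0$. Hence $D\ge0$ and $D+D^*\ge|x-x'|^2$ everywhere, while $D$ vanishes at $(X_+,X_-)$. It follows that $T=\frac12\nabla\phi_0$ is a diffeomorphism onto its image, and that it is the optimal map from $\lambda$ to $\mu:=T_\#\lambda$.

\step2 A penalised cost. Consider on $\bar\Omega$ the cost
\[
\tilde D(X,X')=D(x,x')+(|X-X'|-1)_+^3.
\]
Opposite pairs have $|X-X'|\ge2$. So $\tilde D$ and the uniform density on $\Omega$ satisfy Assumption \ref{ass:class} with $\alpha=1$, with $\Lambda$ independent of $\eta$, and with $\Gamma\lesssim t$. By Theorem \ref{thm:pulled}(i) and (ii), for $R\le R_0$ the solution $(\tilde a,\tilde b)$ of \eqref{eq:system} for $\tilde D$ satisfies
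\[
\tilde a(X)+\tilde b(X')\ge2\min\tilde s-\osc\tilde u\ge c-Ct\qquad\text{for all }X,X'\in\bar\Omega.
\]
We fix $\eta$ so small that $c-Ct>0$.

\step3 Conclusion. Let $R\le R_0$, and suppose that $|X-X'|\le1$ whenever $(x,T(x'))\in\supp\pi_\e$. Then the pair $(a,b)$ associated with $\pi_\e$ in Section \ref{sec:pull} has $\Xi\le0$ wherever $|X-X'|>1$. So $F(\Xi)$ does not change when $D$ is replaced by $\tilde D$, and $(a\circ\Psi,b\circ\Psi)$ solves \eqref{eq:system} for $\tilde D$. By Step 2, $\Xi>0$ at $(X_+,X_-)$, where $D$ vanishes. This is a contradiction. Hence $\supp\pi_\e$ contains a pair with $|X-X'|>1$, and the first claim follows because $T\circ\Psi$ is a homeomorphism.

If the two bounds in the second claim held, then along a subsequence $T_\e$ would converge uniformly to a continuous map, and $\supp\pi_\e$ would concentrate uniformly on its graph. This map must be $T$, since $\pi_\e$ converges weakly to the unique optimal plan by \cite[Proposition 3.2]{CKX}. That contradicts the first claim.
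\end{proof}

\end{document}
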